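\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage[margin=1.1in]{geometry}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assertion}[thm]{Proposition}
\theoremstyle{remark}
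\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Exact bulk exponents for the random transverse-field Ising chain with heavy-tailed disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $(J_k)$ and $(h_k)$ be the i.i.d.\ couplings and transverse fields of a quantum Ising chain. Karevski, Lin, Rieger, Kawashima and Igl\'{o}i (2001) argued that the critical exponents of the chain vary continuously with $\alpha$ when $\log (J_k/h_k)$ has a power tail of index $\alpha<2$. They determined the surface exponents but could only estimate the bulk exponent numerically. We find the bulk exponent, assuming only that the partial sums of $\log(J_k/h_k)$, normalized but not centered, converge to a strictly $\alpha$-stable law with positivity parameter $\rho\in(0,1)$. The mean critical spin correlation at distance $r$ is proved to be $r^{-2\theta/\alpha+o(1)}$, where $\theta=\theta(\alpha,\rho)$ is the unique zero of an explicit function. The equation for $\theta$ is quadratic if the limit has no positive jumps, and it involves only gamma functions if the limit is symmetric. For $\alpha>1$ we also prove that the mean spontaneous magnetization vanishes with exponent $\theta/(\alpha-1)$.
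\end{abstract}

\noindent Key words: critical exponent; heavy-tailed disorder; perpetuity; random transverse-field Ising chain; stable L\'{e}vy process

\section{Introduction and results}

Let $(J_k)_{k\in\mz}$ and $(h_k)_{k\in\mz}$ be two independent sequences of i.i.d.\ positive random variables, with generic elements $J$ and $h$. Together they form the {\it environment}. For integers $i<j$, the {\it random transverse-field Ising chain} on $[i,j]$ with plus boundary conditions has the Hamiltonian
\begin{equation}\label{ham}
-\sum_{k=i}^{j-1}J_k\sigma_k\sigma_{k+1}-\sum_{k=i+1}^{j-1}h_k\sigma^x_k,
\end{equation}
where $\sigma_k=\sigma_k^z$ and $\sigma_k^x$ are Pauli matrices for $i<k<j$, and $\sigma_i=\sigma_j:=1$. The ground state is unique by the Perron--Frobenius theorem, and $\langle\cdot\rangle_{i,j}$ denotes expectation in this state. The symbols $\mmp$ and $\me$ refer to the environment.

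We shall use the Griffiths inequalities, which carry over from classical ferromagnets through the space-time representation of \eqref{ham}, see \cite{BG,CKP}. They state that the expectation of a product of the $\sigma_k$ is nonnegative, is nondecreasing in each $J_k$ and nonincreasing in each $h_k$, and does not decrease when further spins are fixed to $1$; moreover, $\langle\sigma_k\sigma_l\rangle_{i,j}\geq \langle\sigma_k\rangle_{i,j}\langle\sigma_l\rangle_{i,j}$. In particular, the bulk magnetization and the spin correlation
$$M_n:=\langle\sigma_0\rangle_{-n,n},\qquad C(r):=\lim_{N\to\infty}\langle\sigma_0\sigma_r\rangle_{-N,N},\qquad n,r\in\mn,$$
are well defined. At criticality one expects $\me M_n\approx n^{-x_m}$ and $\me C(r)\approx r^{-2x_m}$. The number $x_m$ is called the {\it bulk exponent}.

The chain is the quantum version of the layered Ising model of McCoy and Wu \cite{MW}. When $\log(J/h)$ has zero mean and finite variance, Fisher's renormalization group analysis \cite{F92,F95} predicts $x_m=(3-\sqrt5)/4$. This value is linked to persistence properties of Sinai's walk \cite{LMF,RI}, and the corresponding persistence exponent of a Brownian potential was computed rigorously by Cheliotis \cite{Ch05}. Rigorous work on related spin models includes \cite{CHM}, which gives determinantal formulae for layered Ising models, and \cite{CGH}, which confirms Fisher's picture for a classical chain in a random field.

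Karevski, Lin, Rieger, Kawashima and Igl\'{o}i \cite{KLRKI} considered power tails of index $\alpha<2$ for $\log (J/h)$ and found a line of new universality classes, see also Section 10.2 of \cite{IM}. Random walk arguments gave them the surface exponents and the exponents of the gap and of the correlation length. These arguments do not reach $x_m$. Its entry in Table 1 of \cite{KLRKI} is left blank, and it was estimated there by simulation. As far as we know, no formula for it has been proposed since, even heuristically. The purpose of this article is to prove that $x_m$ exists and to compute it.

Put
\begin{equation}\label{walks}
S_0:=0,\qquad S_k:=\sum_{l=1}^k\log\frac{J_{l-1}}{h_l},\qquad T_k:=S_{k-1}+\log J_{k-1},\qquad k\in\mn.
\end{equation}
Our only assumption is that, for some positive sequence $(a(n))$,
\begin{equation}\label{attr}
\frac{S_n}{a(n)}~\overset{{\rm d}}{\to}~\cS(1),\quad n\to\infty,\qquad\text{and}\qquad \rho:=\mmp\{\cS(1)>0\}\in(0,1),
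\end{equation}
where $(\cS(t))_{t\geq0}$ is a strictly $\alpha$-stable L\'{e}vy process and $\alpha\in(0,2)$. The absence of centering expresses criticality; for $\alpha>1$ it forces $\me\log J=\me\log h$. The sequence $(a(n))$ is regularly varying of index $1/\alpha$ and may be taken nondecreasing. The numbers
$$\alpha_+:=\alpha\rho,\qquad \alpha_-:=\alpha(1-\rho)$$
belong to $(0,1]$, see Chapter VIII in \cite{Bertoin}. For $t\geq0$ and $0<p<\alpha\wedge1$ define
\begin{equation}\label{Phi}
\psi(t):=\frac1{\Gamma(\alpha)}\int_0^\infty e^{-s}s^{\alpha_--1}(s+t)^{\alpha_+}\dd s,\qquad
\Phi(p):=\int_0^\infty\big(1-e^{-t}\psi(t)^2\big)\frac{\dd t}{t^{1+p}}.
\end{equation}
Here is our main result.

\begin{thm}\label{main}
Suppose that \eqref{attr} holds. Then $\Phi$ has a unique zero $\theta=\theta(\alpha,\rho)$ in $(0,\alpha\wedge1)$, and
$$\lim_{n\to\infty}\frac{\log\me M_n}{\log n}=-\frac{\theta}{\alpha},\qquad \lim_{r\to\infty}\frac{\log\me C(r)}{\log r}=-\frac{2\theta}{\alpha}.$$
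In other words, $x_m=\theta/\alpha$.
\end{thm}

\begin{rem}
The disorder need not be strong or have a density, and the couplings and fields may be unbounded. Condition \eqref{attr} covers the critical model of \cite{KLRKI}, in which $h$ is constant and $\log J$ has two power tails of index $\alpha\in(1,2)$. It also holds, with $\rho=1/2$, whenever $J$ and $h$ have the same law and $\mmp\{|\log J|>x\}$ is regularly varying of index $-\alpha$.
\end{rem}

The next two propositions make the equation $\Phi(\theta)=0$ more explicit. The first applies, for instance, to a critical chain with constant field and bounded couplings, where the heavy tail is due to weak bonds.

\begin{assertion}\label{onesided}
Suppose that $\alpha\in(1,2)$ and that $\cS$ has no positive jumps, that is, $\rho=1/\alpha$. Then
$$\theta=\frac{2\alpha-1-\sqrt{4\alpha-3}}{2}.$$
\end{assertion}

\begin{assertion}\label{symmetric}
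Suppose that $\rho=1/2$. Then $\phi:=\alpha-\theta$ is the unique solution in $((\alpha-1)\vee0,\alpha)$ of
\begin{equation}\label{gamma}
\Gamma\Big(\frac{1+\phi}2\Big)^2\,\Gamma\Big(\frac{\phi+\alpha}2\Big)\Gamma\Big(\frac{\phi-\alpha}2\Big)+
\Gamma\Big(\frac{\phi}2\Big)^2\,\Gamma\Big(\frac{1+\phi+\alpha}2\Big)\Gamma\Big(\frac{1+\phi-\alpha}2\Big)=0.
\end{equation}
\end{assertion}

\begin{rem}
At $\alpha=2$ equation \eqref{gamma} becomes $\phi^2=\phi+1$, and both propositions give $\theta=(3-\sqrt5)/2$. So both families of exponents end at Fisher's value. The restriction $\alpha<2$ is not used in the proofs.
\end{rem}

To enter the ordered phase, replace every $J_k$ by $e^\delta J_k$, where $\delta\geq 0$. Let $M_n(\delta)$ be the resulting magnetization, and let $M(\delta):=\lim_{n\to\infty}M_n(\delta)$ be the spontaneous magnetization.

\begin{thm}\label{offcrit}
Suppose that \eqref{attr} holds with $\alpha\in(1,2)$. Then
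$$\lim_{\delta\to0+}\frac{\log\me M(\delta)}{\log\delta}=\frac{\theta}{\alpha-1}.$$
\end{thm}

\begin{rem}
For $\alpha=3/2$ and $\rho=1/2$, equation \eqref{gamma} gives $\theta/\alpha\approx0.215$ and $\theta/(\alpha-1)\approx0.64$. The simulations in \cite{KLRKI} gave $0.22$ and $0.66$.
\end{rem}

\section{Proof of Theorem \ref{main}}

We first bound the magnetization of an arbitrary deterministic chain in terms of two continued fractions. This leads to a persistence problem for the running extrema of two independent walks. We solve its stable limit with a martingale and then transfer the answer back to the walks.

\bigskip
\noindent {\sc Deterministic chains}. Let the $J_k$ and $h_k$ be arbitrary positive numbers and let $i<0<j$. For $\eta>0$ define the finite continued fractions
$$m_+(\eta):=\frac{1}{\eta+}\,\frac{J_0^2}{\eta+}\,\frac{h_1^2}{\eta+}\,\frac{J_1^2}{\eta+}\cdots\frac{J_{j-1}^2}{\eta},\qquad
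m_-(\eta):=\frac{1}{\eta+}\,\frac{J_{-1}^2}{\eta+}\,\frac{h_{-1}^2}{\eta+}\,\frac{J_{-2}^2}{\eta+}\cdots\frac{J_{i}^2}{\eta},$$
and put $q(\eta):=h_0^2m_+(\eta)m_-(\eta)$ and $Q:=\sup_{\eta>0}q(\eta)$.

\begin{thm}\label{determ}
For all positive couplings and fields,
\begin{equation}\label{sandwich}
\exp\bigg(-\frac{1+Q}{\pi}\int_0^\infty q(\eta)\frac{\dd\eta}{\eta}\bigg)\leq\langle\sigma_0\rangle_{i,j}\leq(1+Q)^{-1/2}.
\end{equation}
\end{thm}

\begin{rem}
As $J_{-1}\to0$, the site $0$ becomes a free end of the chain, and the upper bound turns into Peschel's exact formula for the surface magnetization \cite{Peschel}.
\end{rem}

We rely on the classical free fermion formula \cite{LSM,YR}, in the following form. Let $\bB=(\bB_{kl})_{i\leq k,l<j}$ be the bidiagonal matrix with $\bB_{kk}=J_k$ and $\bB_{k,k-1}=-h_k$. Put $\bA:=\bB^\top\bB$, and let $\bU:=\bB\bA^{-1/2}$, an orthogonal matrix. Then
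\begin{equation}\label{det}
\langle\sigma_x\sigma_y\rangle_{i,j}=\det(\bU_{kl})_{x\leq k,l<y},\qquad i\leq x<y\leq j.
\end{equation}
Indeed, in the bond variables $\sigma_k\sigma_{k+1}$ the operator \eqref{ham} is the restriction of a free chain, with fields $J_k$ and couplings $h_k$, to the even sector, and this sector contains the ground state. The Jordan--Wigner transformation writes the bond variables as $\ii\mathsf a_k\mathsf b_k$ and the Hamiltonian as $-\ii\sum_{k,l}\bB_{kl}\mathsf a_k\mathsf b_l$, with Majorana operators $\mathsf a_k$, $\mathsf b_k$. In the ground state $\langle\ii\mathsf a_k\mathsf b_l\rangle=\bU_{kl}$, and $\langle\mathsf a_k\mathsf a_l\rangle=\langle\mathsf b_k\mathsf b_l\rangle=0$ for $k\neq l$. So \eqref{det} is Wick's formula.

\begin{proof}[Proof of Theorem \ref{determ}]
Split the indices into the negative and the nonnegative ones, and let $e_-$, $e_+$ be the unit vectors with indices $-1$, $0$. Then
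$$\bB=\begin{pmatrix}\bB_-&0\\-h_0e_+e_-^\top&\bB_+\end{pmatrix},$$
and the lower right block of $\bA$ is $\bA_+:=\bB_+^\top\bB_+$. The continued fraction expansion of the resolvent of a tridiagonal matrix gives
\begin{equation}\label{weyl}
m_+(\eta)=\eta\, e_+^\top(\bB_+\bB_+^\top+\eta^2)^{-1}e_+,\qquad m_-(\eta)=\eta\, e_-^\top(\bB_-^\top\bB_-+\eta^2)^{-1}e_-.
\end{equation}
Hence $m_\pm(\eta)=\int\eta(s^2+\eta^2)^{-1}\mu_\pm(\dd s)$ for probability measures $\mu_\pm$ with finite supports in $(0,\infty)$.

We have $\bU=(\bB^\top)^{-1}\bA^{1/2}$, and $\bB^\top$ is upper triangular. Therefore \eqref{det} with $x=0$, $y=j$ yields
\begin{equation}\label{ratio}
\langle\sigma_0\rangle_{i,j}=\frac{\det[\bA^{1/2}]_{++}}{\det\bA_+^{1/2}},
\end{equation}
where $[\,\cdot\,]_{++}$ denotes the lower right block. This is the analogue of Theorem 1.1 in \cite{CHM}. Put $f:=\bB_+^\top e_+$ and $w:=(\bA_++\eta^2)^{-1}f$, so that $f^\top w=1-\eta m_+$. Taking the Schur complement, and using \eqref{weyl} and the Sherman--Morrison formula, we obtain
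$$[(\bA+\eta^2)^{-1}]_{++}=\Big(\bA_++\eta^2-\frac{h_0^2m_-}{\eta+h_0^2m_-}ff^\top\Big)^{-1}=(\bA_++\eta^2)^{-1}+\frac{q}{1+q}\,\frac{ww^\top}{\eta m_+}.$$
Substitute this into $\bA^{1/2}=\frac2\pi\int_0^\infty(\bI-\eta^2(\bA+\eta^2)^{-1})\dd\eta$. Then \eqref{ratio} becomes
\begin{equation}\label{K}
\langle\sigma_0\rangle_{i,j}=\det(\bI-\bK),\qquad \bK:=\int_0^\infty\frac{q(\eta)}{1+q(\eta)}\bR(\eta)\dd\eta,
\end{equation}
where $\bR(\eta):=2\eta(\pi m_+)^{-1}\bA_+^{-1/4}ww^\top\bA_+^{-1/4}$. The matrix $\bR(\eta)$ is nonnegative definite and depends only on $\bB_+$. The matrix $\bI-\bK=\bA_+^{-1/4}[\bA^{1/2}]_{++}\bA_+^{-1/4}$ is positive definite.

\noindent {\sc The lower bound}. Letting $h_0\to\infty$ in $\bK\leq\bI$ gives $\int_0^\infty\bR(\eta)\dd\eta\leq\bI$. So every eigenvalue $\lambda$ of $\bK$ lies in $[0,Q/(1+Q)]$ and satisfies $-\log(1-\lambda)\leq\lambda/(1-\lambda)\leq(1+Q)\lambda$. The bound now follows from
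$$\tr\bR(\eta)=\frac{2\eta}{\pi m_+(\eta)}\int\frac{s\,\mu_+(\dd s)}{(s^2+\eta^2)^2}\leq\frac1{\pi m_+(\eta)}\int\frac{\mu_+(\dd s)}{s^2+\eta^2}=\frac1{\pi\eta}.$$

\noindent {\sc The upper bound}. Fix $\eta_1>0$. By the Cauchy--Schwarz inequality,
$$\bigg(\int\frac{\mu_\pm(\dd s)}{s^2+\eta_1^2}\bigg)^2\leq\int\frac{\mu_\pm(\dd s)}{s^2+\eta^2}\int\frac{s^2+\eta^2}{(s^2+\eta_1^2)^2}\mu_\pm(\dd s),$$
with equality at $\eta=\eta_1$. Thus there are $c_\pm,g_\pm>0$ such that $m_\pm(\eta)\geq c_\pm^2\eta/(\eta^2+g_\pm^2)$ for all $\eta$, with equality at $\eta_1$.

Replace the left half of the chain by a single bond of strength $g_-$, and replace $h_0$ by $c_-h_0$. This keeps $\bB_+$ fixed and does not increase $q$ at any point. By \eqref{K}, it does not decrease the magnetization. By reflection symmetry, the same is true if we next replace the right half by a single bond of strength $g_+$, and the field at $0$ by $g:=c_-c_+h_0$. What remains is one spin with Hamiltonian $-(g_-+g_+)\sigma^z-g\sigma^x$. Its magnetization is $(1+g^2/(g_-+g_+)^2)^{-1/2}$, and
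$$q(\eta_1)=\frac{g^2\eta_1^2}{(\eta_1^2+g_-^2)(\eta_1^2+g_+^2)}\leq\frac{g^2}{(g_-+g_+)^2}.$$
Hence $\langle\sigma_0\rangle_{i,j}\leq(1+q(\eta_1))^{-1/2}$ for every $\eta_1$.
\end{proof}

To pass from the magnetization to the correlation we must control the influence of the boundary. For $1\leq r<n$ put
$$\Delta:=\max_{0\leq k<r}\bigg(\frac{h_{-n}\cdots h_k}{J_{-n}\cdots J_{k-1}}+\frac{h_{k+1}\cdots h_n}{J_{k+1}\cdots J_{n-1}}\bigg),\qquad
\Xi:=\sum_{-n\leq l\leq k<n}\frac{h_{l+1}\cdots h_k}{J_l\cdots J_k}.$$

\begin{lemma}\label{boundary}
$C(r)\geq\langle\sigma_0\sigma_r\rangle_{-n,n}-4r\sqrt{\Delta\Xi}$.
\end{lemma}
\begin{proof}
Let $N>n$. Let $\bH$ be the symmetric tridiagonal matrix indexed by $-2N,\ldots,2N-1$ with zero diagonal, $\bH_{2k,2k+1}=J_k$ and $\bH_{2k-1,2k}=-h_k$. For the chain on $[-N,N]$ we have $\bU_{kl}=(\sgn\bH)_{2k,2l+1}$. Let $\bH^\circ$ be obtained from $\bH$ by setting $h_{-n}=h_n=0$. Its middle block, indexed by $-2n,\ldots,2n-1$, plays the same role for the chain on $[-n,n]$. Put $\bG:=(\bH-\ii\eta)^{-1}$ and $\bG^\circ:=(\bH^\circ-\ii\eta)^{-1}$. Fix $x=2k+1$ with $0\leq k<r$, and let $e_x$ be the corresponding unit vector. The summands of $\Xi$ are the nonzero entries of $\bB^{-1}$ for the chain on $[-n,n]$, so $\|\bG^\circ e_x\|\leq\Xi$.

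Let $Z[y,z]$ be the modulus of the determinant of the restriction of $\bH-\ii\eta$ to $[y,z]$, equal to $1$ for an empty interval. It is the sum, over all matchings of the path $[y,z]$, of the products of the weights $\bH_{l,l+1}^2$ of matched edges and $\eta$ of unmatched sites. Hence $Z$ is supermultiplicative over adjacent intervals, $Z[x,x]=\eta$ and $Z[2l,2l+1]\geq J_l(J_l\vee\eta)$. By Cramer's rule,
\begin{align*}
|\bG^\circ_{2n-1,x}|&=h_{k+1}J_{k+1}\cdots h_{n-1}J_{n-1}\,\frac{Z[-2n,x-1]}{Z[-2n,2n-1]}\leq\frac1\eta\,\frac{h_{k+1}\cdots h_{n-1}}{J_{k+1}\cdots J_{n-1}},\\
|\bG^\circ_{-2n,x}|&=J_{-n}h_{-n+1}\cdots h_kJ_k\,\frac{Z[x+1,2n-1]}{Z[-2n,2n-1]}\leq\frac1\eta\,\frac{h_{-n+1}\cdots h_k}{J_{-n}\cdots J_{k-1}}.
\end{align*}
So $\|(\bH-\bH^\circ)\bG^\circ e_x\|\leq\Delta/\eta$, and the resolvent identity gives $\|(\bG-\bG^\circ)e_x\|\leq\Delta/\eta^2$.

For $\eta_0>0$ and real $s\neq0$,
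$$\sgn s=\frac2\pi\int_{\eta_0}^\infty{\rm Re}\,\frac1{s-\ii\eta}\,\dd\eta+\chi(s),\qquad|\chi(s)|=\frac2\pi\arctan\frac{\eta_0}{|s|}\leq\frac{\eta_0}{|s-\ii\eta_0|}.$$
The integral contributes at most $\Delta/\eta_0$ to $\|(\sgn\bH-\sgn\bH^\circ)e_x\|$. Further, $\|\chi(\bH^\circ)e_x\|\leq\eta_0\Xi$ and $\|\chi(\bH)e_x\|\leq\eta_0\Xi+\Delta/\eta_0$. With $\eta_0=\sqrt{\Delta/\Xi}$ these bounds add up to $4\sqrt{\Delta\Xi}$.

The two $r\times r$ matrices in \eqref{det} for $[-N,N]$ and $[-n,n]$ have columns of norm at most $1$. Exchange the columns one at a time and use Hadamard's inequality. This shows that the determinants differ by at most $4r\sqrt{\Delta\Xi}$. Now let $N\to\infty$.
\end{proof}

\noindent {\sc Perpetuities}. From now on the chain is $[-n,n]$. With a view to Theorem \ref{offcrit}, we allow all the $J_k$ to be multiplied by $e^\delta$, $\delta\geq0$. This adds $\delta k$ to $S_k$ and $T_k$ in \eqref{walks}, and we keep the same notation for the modified walks. Put
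$$X_k:=\sum_{l=0}^ke^{2S_l},\qquad Y_k:=\sum_{l=1}^ke^{-2T_l},\qquad A_k:=\max_{0\leq l\leq k}S_l,\qquad B_k:=\max_{1\leq l\leq k}(-T_l),$$
with $B_0:=-\infty$. These are built from the i.i.d.\ pairs $(J_{l-1},h_l)$, $l\in\mn$. A hat marks the same quantities built from the pairs $(J_{-l},h_{-l})$, $l\in\mn$. The two families have the same law, and they and $h_0$ are independent.

The first inequality below is a version of a standard estimate for Krein strings, see \cite{KW}.

\begin{lemma}\label{string}
For $1\leq k<n$ and $\eta>0$,
\begin{equation}\label{kac}
\Big(\eta X_k+\frac1{\eta Y_k}\Big)^{-1}\leq m_+(\eta)\leq\eta Y_k+\frac1{\eta X_k}.
\end{equation}
Also, $m_+(\eta)\leq\eta^{-1}\wedge\eta Y_n$, so the upper bound in \eqref{kac} holds for all $k\in\mn$. For $1\leq k,l<n$,
\begin{equation}\label{Mup}
h_0M_n(\delta)\leq(X_k/\hat Y_l)^{1/2}+(\hat X_l/Y_k)^{1/2}.
\end{equation}
\end{lemma}
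\begin{proof}
Put $c_{2l}:=\eta e^{2S_l}$ and $c_{2l-1}:=\eta e^{-2T_l}$, so that $c_{2l-2}c_{2l-1}=\eta^2/J_{l-1}^2$ and $c_{2l-1}c_{2l}=\eta^2/h_l^2$. Consider the increasing maps $f_x(z):=z/(1+xz)$ and $g_y(z):=y+z$ of $[0,\infty)$. Rescaling the terms of the continued fraction gives
$$m_+(\eta)=f_{c_0}\circ g_{c_1}\circ f_{c_2}\circ\cdots\circ g_{c_{2n-1}}(0).$$
We have $f_x\circ f_{x'}=f_{x+x'}$, $g_y\circ g_{y'}=g_{y+y'}$ and $f_x\circ g_y\leq g_y\circ f_x$, the last because $f_x$ is $1$-Lipschitz. Rearranging the first $2k+1$ maps, we get
$$f_{\eta X_k}(g_{\eta Y_k}(z))\leq m_+(\eta)\leq g_{\eta Y_k}(f_{\eta X_k}(z))$$
for some $z\geq0$, and \eqref{kac} follows. The second claim holds because $f_x(z)\leq x^{-1}\wedge z$. Finally, \eqref{sandwich} and \eqref{kac} give
$$h_0^2M_n(\delta)^2\leq\frac{1}{m_+(\eta)m_-(\eta)}\leq\Big(\eta X_k+\frac1{\eta Y_k}\Big)\Big(\eta\hat X_l+\frac1{\eta\hat Y_l}\Big),$$
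and minimizing over $\eta$ proves \eqref{Mup}.
\end{proof}

Let $\nu$ be a nondecreasing $\mn$-valued function with $a(\nu(x))\sim x$ as $x\to\infty$. It is regularly varying of index $\alpha$. Put $\cA(t):=\sup_{s\leq t}\cS(s)$ and $\cB(t):=-\inf_{s\leq t}\cS(s)$. In the next lemma a divergent perpetuity is compared with the maximum of a perturbed random walk, as in \cite{IPS}.

\begin{lemma}\label{coupling}
Let $(x,\delta)$ run through a sequence along which $x\to\infty$ and $\delta\nu(x)/x\to0$. The corresponding walks and $\cS$ can be realized on one probability space so that, a.s., for all rational $t>0$ and $k=[\nu(x)t]$,
$$\frac{A_k}x\to\cA(t),\qquad\frac{\log X_k}{2x}\to\cA(t),\qquad\frac{B_k}x\to\cB(t),\qquad\frac{\log Y_k}{2x}\to\cB(t).$$
\end{lemma}
\begin{proof}
The drift vanishes in the limit. The walks $(S_k)$ and $(T_{k+1}-T_1)$ have the same law. By Skorokhod's invariance principle \cite{Sk}, each of $S_{[\nu(x)\cdot]}/x$ and $T_{[\nu(x)\cdot]+1}/x$ converges weakly to $\cS$ in the $J_1$-topology. At a fixed time their difference is distributed as $(\delta+\log J)/x$, so the pair converges to $(\cS,\cS)$ in the product topology. Pass to versions that converge a.s. The running extrema then converge at every continuity point of $\cS$, and a.s.\ these include all rationals. It remains to note that $\frac12\log X_k-A_k$ and $\frac12\log Y_k-B_k$ lie in $[0,\log(k+1)]$.
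\end{proof}

We also need a moment bound. By Lemma 5.2.2 in \cite{IL}, \eqref{attr} implies $\sup_n\me|S_n/a(n)|^p<\infty$ for all $p\in(0,\alpha)$. By Etemadi's maximal inequality and the independence of $J$ and $h$, it follows that, for $\delta=0$,
\begin{equation}\label{moments}
\sup_{n}\me\big(A_n/a(n)\big)^p<\infty,\qquad\me|\log h|^p<\infty,\qquad 0<p<\alpha.
\end{equation}

\bigskip
\noindent {\sc The limit problem}. The functions $\cA$ and $\cB$ are unbounded and have no common jumps. Filling in the jumps of $t\mapsto(\cA(t),\cB(t))$ by segments gives a monotone curve in the quadrant. It meets the line $\{(x,y):x+y=\gamma\}$ at a single point, with abscissa
\begin{equation}\label{F}
\cF(\gamma):=\sup_{t>0}\big(\cA(t)\wedge(\gamma-\cB(t))\big)=\inf_{t>0}\big(\cA(t)\vee(\gamma-\cB(t))\big),\qquad\gamma>0.
\end{equation}
By right-continuity, $t$ may be restricted to rational values. On a compact time interval in $(0,\infty)$ the path of $\cS$ passes between its running supremum and its running infimum only finitely often. Hence the curve is a staircase whose steps accumulate only at the origin, and $\cF(\gamma)=\int_0^\gamma v(s)\dd s$ for a right-continuous step function $v:(0,\infty)\to\{0,1\}$.

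The law of $v$ can be found by splitting the path at an extremum, a method used in \cite{NP,Ch05,Ch06}.

\begin{lemma}\label{markov}
The process $(v(\gamma))_{\gamma>0}$ is a Markov chain. It jumps from $1$ to $0$ at rate $\alpha_-/\gamma$ and from $0$ to $1$ at rate $\alpha_+/\gamma$.
\end{lemma}
\begin{proof}
Fix $\gamma>0$, and let $g$ be the starting time of the first excursion of $\cS+\cB$ from zero whose height exceeds $\gamma$. Since $0<\rho<1$, the process $\cS$ oscillates and $0$ is regular for both half-lines. Consequently, $\cS$ is continuous at $g$, and the paths $(\cS(t))_{t\leq g}$ and $(\cS(g+t)-\cS(g))_{t\geq0}$ are independent, see Section 4 in \cite{GP} or Section 5 in \cite{Ch06}.

Put $\gamma_0:=\cA(g)+\cB(g)$. If $\gamma_0\leq\gamma$, then $v=1$ on $[\gamma_0,\gamma]$, because $\cB$ is constant during the excursion while $\cA+\cB$ grows past $\gamma$. If $\gamma_0>\gamma$, then $v(\gamma)=0$, because $\cS+\cB\leq\gamma$ on $[0,g]$, so that up to time $g$ the curve has no horizontal part beyond the line $x+y=\gamma$. Thus $\{v(\gamma)=1\}=\{\gamma_0\leq\gamma\}$. This event is determined by the first path, and on it so is $(v(s))_{s\leq\gamma}$.

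On the same event, once the second path has exceeded $\gamma$, the running extrema of $\cS$ are those of the second path shifted by $\cS(g)$. Hence, beyond the line $x+y=\gamma$, our curve is the curve of the second path translated parallel to that line. So $(v(s))_{s\geq\gamma}$ is a function of the second path. The past and the future of $v$ are therefore independent given $v(\gamma)=1$.

Given $v(\gamma)=1$, the next jump of $v$ occurs at the height of the excursion starting at $g$. The inverse local time of $\cS+\cB$ at zero is a stable subordinator of index $1-\rho$ (Lemma VIII.1 in \cite{Bertoin}). By scaling, the It\^{o} measure of the excursions higher than $x$ is proportional to $x^{-\alpha(1-\rho)}$. Hence the next jump occurs after $x\geq \gamma$ with probability $(\gamma/x)^{\alpha_-}$. The state $0$ is handled by applying all this to $-\cS$.
\end{proof}

Chains with jump rates proportional to $1/\gamma$ also arise as limits of coin-turning walks \cite{EVW}. To construct martingales for $v$, put $\psi_0:=\psi$ and, for $t>0$,
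$$\psi_1(t):=\int_0^\infty\frac{e^{-s}s^{\alpha_-}(s+t)^{\alpha_+-1}}{\Gamma(\alpha)}\dd s,\qquad I(t):=\int_0^\infty\frac{e^{-s}s^{\alpha_--1}(s+t)^{\alpha_+-1}}{\Gamma(\alpha)}\dd s.$$
Direct calculation, with an integration by parts for the last identity, gives
\begin{equation}\label{ode}
\psi_0(t)-\psi_1(t)=tI(t),\qquad\psi_0'=\alpha_+I,\qquad\psi_1'=\psi_1-\alpha_-I.
\end{equation}
Since $\alpha_+\leq1$, and $t(s+t)^{\alpha_+-1}\leq t^p(s+t)^{\alpha_+-p}$ for $p\leq 1$, we also have
\begin{equation}\label{psibounds}
0<\psi_1\leq1\leq\psi_0\leq{\rm const}\cdot(1+t),\qquad\psi_0(t)-\psi_1(t)=O(t^p),\quad t\to0+,
\end{equation}
for every $p<\alpha\wedge1$. In particular, $\Phi$ is finite and continuous on $(0,\alpha\wedge1)$.

\begin{lemma}\label{root}
The function $\Phi$ has a unique zero $\theta$ in $(0,\alpha\wedge1)$ and is positive on $(0,\theta)$.
\end{lemma}
\begin{proof}
If $\alpha>1$, then $\psi'(0+)=\alpha_+/(\alpha-1)\geq1$. If $\alpha=1$, then $\psi'(0+)=\infty$. If $\alpha<1$, then $\psi'(t)\geq ct^{\alpha-1}$ for small $t$ and some $c>0$. In each case, for some $c>0$,
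\begin{equation}\label{small}
e^{-t}\psi(t)^2-1\geq ct^{\alpha\wedge1}\quad\text{for small }t>0.
\end{equation}
The function $\psi$ is concave. Hence $2\log\psi(t)-t$ is concave; it vanishes at $0$ and tends to $-\infty$. So there is $t_0>0$ such that $1-e^{-t}\psi(t)^2$ is negative on $(0,t_0)$ and positive on $(t_0,\infty)$. It follows that $t_0^p\Phi(p)$ is strictly decreasing in $p$. It tends to $+\infty$ as $p\to0+$ and, by \eqref{small}, to $-\infty$ as $p\uparrow\alpha\wedge1$.
\end{proof}

Let $\hat\cS$ be an independent copy of $\cS$, with associated processes $\hat\cA$, $\hat\cB$, $\hat\cF$, $\hat v$. Put
$$\cG:=\cF+\hat\cF,\qquad\Theta:=\inf\{\gamma>0:\cG(\gamma)\leq\gamma-2\}.$$

\begin{lemma}\label{persist}
(a) $\me\Theta^p<\infty$ for all $p\in(0,\theta)$.

\noindent (b) There is $c_0\in(0,1)$ such that $\mmp\{\cG(\gamma)>\gamma\text{ for all }\gamma\in[1,\Lambda]\}>c_0\Lambda^{-\theta}$ for all $\Lambda>1$.
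\end{lemma}
\begin{proof}
By Lemma \ref{markov}, the drift of $\psi_{v(\gamma)}(\lambda\gamma)e^{-\lambda\cF(\gamma)}$ equals $\lambda e^{-\lambda\cF(\gamma)}$ times
$$\psi_1'-\psi_1+\frac{\alpha_-}{t}(\psi_0-\psi_1)\quad\text{in state }1,\qquad\psi_0'+\frac{\alpha_+}{t}(\psi_1-\psi_0)\quad\text{in state }0,$$
evaluated at $t=\lambda\gamma$. Both expressions vanish by \eqref{ode}. So this process is a martingale in $\gamma\geq1$ for each $\lambda>0$, and so is its product with the independent copy. We mix these martingales over $\lambda$, as Novikov \cite{Novikov} did for Ornstein--Uhlenbeck processes. For $z\geq0$ and $0<p<\alpha\wedge1$ put
\begin{align*}
W(\gamma):={}&\int_0^\infty\Big(1-\psi_{v(\gamma)}(\lambda\gamma)\psi_{\hat v(\gamma)}(\lambda\gamma)e^{-\lambda(z+\cG(\gamma))}\Big)\frac{\dd\lambda}{\lambda^{1+p}}\\
={}&\gamma^p\int_0^\infty\Big(1-\psi_{v(\gamma)}(t)\psi_{\hat v(\gamma)}(t)e^{-t(z+\cG(\gamma))/\gamma}\Big)\frac{\dd t}{t^{1+p}}.
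\end{align*}
On the event $\{z+\cG(1)\geq1\}$, by \eqref{psibounds}, the first integrand has a deterministic integrable majorant for $\gamma\in[1,\Lambda]$. Hence, on this event, $W$ is a bounded right-continuous martingale on $[1,\Lambda]$. Since $\psi_1\leq\psi_0$,
\begin{equation}\label{Wlow}
W(\gamma)\geq\gamma^p\Phi(p)\quad\text{whenever }z+\cG(\gamma)\geq\gamma,
\end{equation}
with equality exactly when $z+\cG(\gamma)=\gamma$ and $v(\gamma)=\hat v(\gamma)=0$.

(a) Take $z=2$ and $p<\theta$. Since $\cG$ is continuous and $\Theta\geq2$, optional stopping and \eqref{Wlow} give $\Phi(p)\me(\Theta\wedge\Lambda)^p\leq\me W(1)$. Let $\Lambda\to\infty$ and use $\Phi(p)>0$.

(b) Take $z=0$ and $p=\theta$. The event $E:=\{\cG(1)>1\}$ has positive probability, because it occurs if $v=\hat v=1$ on $[1/3,1]$. By \eqref{Wlow}, $W(1)>0$ on $E$. Let $\tau:=\inf\{\gamma\geq1:\cG(\gamma)\leq\gamma\}$. On $E\cap\{\tau<\infty\}$ the piecewise linear function $\cG(\gamma)-\gamma$ has negative slope just before $\tau$, so $v(\tau-)=\hat v(\tau-)=0$. The time $\tau$ is predictable, hence a.s.\ not a jump time of the chains. Therefore $W(\tau)=\tau^\theta\Phi(\theta)=0$. By optional stopping and $\cG(\Lambda)\leq2\Lambda$,
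$$0<\me[W(1);E]=\me[W(\Lambda);\tau>\Lambda]\leq\mmp\{\tau>\Lambda\}\,\Lambda^\theta\int_0^\infty\big(1-\psi_1(t)^2e^{-2t}\big)\frac{\dd t}{t^{1+\theta}}.$$
The last integral is finite by \eqref{psibounds}.
\end{proof}

\noindent {\sc The lower bound for the magnetization}. Call a function of the environment {\it increasing} if it is nondecreasing in each $J_k$ and nonincreasing in each $h_k$. By Harris' inequality, bounded increasing functions are positively correlated.

\begin{lemma}\label{lower}
Let $\theta'>\theta$ and $p\in(0,\alpha)$. There are $K,c>0$ such that $\me M_n(\delta)\geq cy^{-\theta'}$ for all $n\in\mn$, $\delta\geq0$ and $y\geq1$ satisfying
\begin{equation}\label{ycond}
\sum_{k=1}^n\exp(2Kk^{1/p}-2\delta k)\leq e^{y/2}.
\end{equation}
\end{lemma}
\begin{proof}
All events in this proof are defined in terms of the walks with $\delta=0$. Put
$$F(\gamma):=\sup_{k\in\mn}\Big(\tfrac12\log X_k\wedge\big(\gamma-\tfrac12\log Y_k\big)\Big).$$
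This is an increasing function of the environment, and it is nondecreasing in $\gamma$. The continued fractions $m_\pm$ are nonincreasing in $\delta$. So Lemma \ref{string} gives, for all $n$ and $\delta\geq 0$,
\begin{equation}\label{qF}
q(e^{-\gamma})\leq4h_0^2\exp\big(2(\gamma-F(\gamma)-\hat F(\gamma))\big).
\end{equation}

Choose $\Lambda>1$ with $c_0\Lambda^{-\theta}\geq\Lambda^{-\theta'}$. By Lemma \ref{persist}(b) and the continuity of $\cG$, there is $\varepsilon>0$ such that $\cG(\gamma)>(1+\varepsilon)\gamma$ on $[1,\Lambda]$ with probability greater than $\Lambda^{-\theta'}$. In the coupling of Lemma \ref{coupling}, \eqref{F} shows that $\liminf F(x\gamma)/x\geq\cF(\gamma)$ for every $\gamma$. This holds uniformly on $[1,\Lambda]$, because $F$ is monotone and $\cF$ is continuous. By Fatou's lemma, there is $x_0\geq1$ such that the increasing event
$$E(x):=\{F(\gamma)+\hat F(\gamma)\geq(1+\varepsilon)\gamma\text{ for all }\gamma\in[x,\Lambda x]\}$$
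has probability at least $\Lambda^{-\theta'}$ for all $x\geq x_0$. By the Marcinkiewicz--Zygmund strong law, $T_k/k^{1/p}\to0$ a.s. Hence, for some $K$, the increasing event
$$E_0:=\{h_0\leq K,\ T_k\wedge\hat T_k\geq-Kk^{1/p}\text{ for all }k\in\mn\}$$
has positive probability. Let $E$ be the intersection of $E_0$ and of the events $E(x_0\Lambda^l)$ over the integers $l\geq0$ with $\Lambda^l\leq y$. By Harris' inequality, $\mmp(E)\geq\mmp(E_0)(\Lambda y)^{-\theta'}$.

On $E$, condition \eqref{ycond} ensures that $Y_n\vee\hat Y_n\leq e^{y/2}$ for the walks with drift $\delta$. Therefore, by Lemma \ref{string} and \eqref{qF},
$$q(e^{-\gamma})\leq\begin{cases}K^2e^{2\gamma},&\gamma\leq x_0,\\4K^2e^{-2\varepsilon\gamma},&x_0\leq\gamma\leq y,\\K^2e^{-\gamma},&\gamma\geq y.\end{cases}$$
So on $E$ both $Q$ and $\int_0^\infty q(\eta)\eta^{-1}\dd\eta=\int_\mr q(e^{-\gamma})\dd\gamma$ are bounded by a constant that does not depend on $n$, $\delta$ or $y$. By Theorem \ref{determ}, $M_n(\delta)$ is bounded below on $E$ by a positive constant.
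\end{proof}

\noindent {\sc The upper bound for the magnetization}. For $u>0$, call a pair $(k,l)$ {\it $u$-blocking} if
$$B_k>u+\hat A_l\qquad\text{and}\qquad\hat B_l>u+A_k.$$
If there is such a pair with $k,l<n$, then \eqref{Mup} gives
\begin{equation}\label{block}
h_0M_n(\delta)\leq2\sqrt n\,e^{-u}.
\end{equation}
We look for a blocking pair by the following {\it $u$-search}. Start at $(k,l)=(0,0)$. If $B_k\leq u+\hat A_l$, increase $k$ by one. Otherwise, if $\hat B_l\leq u+A_k$, increase $l$ by one. Otherwise stop. Since $A$ and $\hat A$ are nondecreasing, the search stays coordinatewise below every $u$-blocking pair. Let $D(u)$ be the value of $u+A_k+\hat A_l$ when the search stops, and $D(u):=\infty$ if it never does. Thus $D(u)$ is the minimum of $u+A_k+\hat A_l$ over all $u$-blocking pairs.

\begin{lemma}\label{tail}
Let $p\in(0,\theta)$. There are $u_0,\kappa,K>0$ such that $\mmp\{D(u)>x\}\leq K(u/x)^p$ whenever $u,x\geq u_0$ and $\delta\nu(y)\leq\kappa y$ for all $y\in[u_0,x]$.
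\end{lemma}
\begin{proof}
{\sc One round}. By Lemma \ref{persist}(a), $\Theta<\infty$ a.s., and $\cG(\Theta)<\Theta-1$. By the second formula in \eqref{F}, there are rational $s,t>0$ with
$$\big(\cA(s)\vee(\Theta-\cB(s))\big)+\big(\hat\cA(t)\vee(\Theta-\hat\cB(t))\big)<\Theta-1,$$
which implies
\begin{equation}\label{limblock}
\cB(s)>1+\hat\cA(t),\qquad\hat\cB(t)>1+\cA(s),\qquad1+\cA(s)+\hat\cA(t)<\Theta.
\end{equation}
Let $\Omega_R$ be the event that \eqref{limblock} holds for some rational $s,t>0$ with $s+t<R$. By dominated convergence, we can fix $R\in\mn$ with $\me[\Theta^p;\Omega_R^c]<1/2$.

A {\it round} consists in running the $u$-search for at most $R\nu(u)$ steps. Let $(k,l)$ be the pair reached, put $u^\ast:=u+A_k+\hat A_l$, and say that the round {\it fails} if $(k,l)$ is not $u$-blocking. We claim that there are $u_0,\kappa>0$ and $K_0\geq1$ such that
\begin{equation}\label{round}
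\me[(u^\ast)^p;\text{ the round fails}]\leq u^p/2,\qquad\me(u^\ast)^p\leq K_0u^p
\end{equation}
whenever $u\geq u_0$ and $\delta\nu(u)\leq\kappa u$.

Since $u^\ast\leq u+A_{R\nu(u)}+\hat A_{R\nu(u)}$, \eqref{moments} shows that the moments of $u^\ast/u$ of any order below $\alpha$ are bounded uniformly in $u\geq1$ and $\delta\leq u/\nu(u)$. This gives the second inequality and the uniform integrability of $(u^\ast/u)^p$. Now take any sequence along which $u\to\infty$ and $\delta\nu(u)/u\to0$, and apply Lemma \ref{coupling} to both walks. If $s,t$ satisfy \eqref{limblock}, then $([\nu(u)s],[\nu(u)t])$ is eventually $u$-blocking. Hence $\limsup u^\ast/u\leq\Theta$ a.s., and on $\Omega_R$ the round eventually does not fail. By Fatou's lemma and uniform integrability,
$$\limsup\me[(u^\ast/u)^p;\text{ the round fails}]\leq\me[\Theta^p;\Omega_R^c]<1/2.$$
The sequence was arbitrary, so the claim follows.

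\noindent {\sc Iteration}. Each step of the search is decided by the increments already examined. Hence the shifted walks $(S_{k+\cdot}-S_k,T_{k+\cdot}-S_k)$ and $(\hat S_{l+\cdot}-\hat S_l,\hat T_{l+\cdot}-\hat S_l)$ are independent of the round and have the original joint law. Mark their running maxima by a star. We have $A_{k+k'}\leq A_k+A^\ast_{k'}$ and $B_{k+k'}\geq B^\ast_{k'}-A_k$, and likewise with hats. So if $(k',l')$ is $u^\ast$-blocking for the shifted walks, then $(k+k',l+l')$ is $u$-blocking. Moreover, $D(u)\leq D^\ast(u^\ast)$, where $D^\ast$ is computed from the shifted walks.

We may assume $u\leq x$. Put $u^{(0)}:=u$ and run successive rounds, the $j$th one on the current shifted walks with parameter $u^{(j-1)}$ and outcome $u^{(j)}\geq u^{(j-1)}$. Stop as soon as a round does not fail or its outcome exceeds $x$. Let $E_j$ be the event that round $j$ takes place. On $E_j$ we have $u^{(j-1)}\in[u_0,x]$, so \eqref{round} applies and gives
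$$\me[(u^{(j-1)})^p;E_j]\leq2^{1-j}u^p,\qquad\me[(u^{(j)})^p;E_j]\leq2^{1-j}K_0u^p.$$
In particular, $\mmp(E_j)\leq2^{1-j}$, and a.s.\ there is a last round. If its outcome is at most $x$, then it did not fail, and $D(u)\leq x$. By Markov's inequality,
$$\mmp\{D(u)>x\}\leq\sum_{j\geq1}x^{-p}\,\me[(u^{(j)})^p;E_j]\leq2K_0(u/x)^p.$$
This proves the lemma with $K=2K_0$.
\end{proof}

\begin{lemma}\label{upper}
Put $\delta_n:=0$ if $\alpha\leq1$ and $\delta_n:=n^{1/\alpha-1}$ if $\alpha>1$. Then $\me M_n(\delta_n)\leq n^{-\theta/\alpha+o(1)}$.
\end{lemma}
\begin{proof}
Fix $p\in(0,\theta)$ and $\varepsilon\in(0,1)$, and put $x:=n^{(1-\varepsilon)/\alpha}$ and $u:=2\log n+|\log h_0|$. By regular variation, $\delta_n\sup_{u_0\leq y\leq x}\nu(y)/y\to0$. Since $u$ is independent of the walks, Lemma \ref{tail} and \eqref{moments} give
$$\mmp\{D(u)>x\}=O\big((x^{-1}\log n)^p\big).$$

Suppose that $D(u)\leq x$, and let $(k,l)$ be the pair at which the search stops. If $k,l<n$, then $M_n(\delta_n)\leq2n^{-3/2}$ by \eqref{block}. If $k\geq n$, then $A_{n-1}\leq x$. In this case also $B_{n-1}\leq x$, because the search increased its first coordinate from $n-1$ to $n$. The case $l\geq n$ is symmetric.

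By Lemma \ref{coupling}, there is $c>0$ such that $\mmp\{A_{\nu(x)}>x\}\geq c$ and $\mmp\{B_{\nu(x)}>x\}\geq c$ for large $n$. Cut $[0,n-1]$ into blocks of length $\nu(x)$. In each block apply the first bound to the shifted walk if $S\geq0$ at the start of the block, and the second bound otherwise. This gives
$$\mmp\{A_{n-1}\vee B_{n-1}\leq x\}\leq(1-c)^{[(n-1)/\nu(x)]}=\exp(-n^{\varepsilon+o(1)}).$$
Altogether $\me M_n(\delta_n)\leq n^{-(1-\varepsilon)p/\alpha+o(1)}$. Let $p\uparrow\theta$ and $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statement about $\Phi$ is Lemma \ref{root}. Since $M_n\leq M_n(\delta_n)$, Lemma \ref{upper} gives the upper bound for $\me M_n$. For the lower bound, apply Lemma \ref{lower} with $\delta=0$ and $y=1+2\log n+4Kn^{1/p}$, and let $\theta'\downarrow\theta$ and $p\uparrow\alpha$. Thus
\begin{equation}\label{Mn}
\me M_n=n^{-\theta/\alpha+o(1)}.
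\end{equation}

We turn to $C(r)$. Put $n=[r/2]$ and fix the spins at $\pm n$ and $r\pm n$ to $1$. This shows that $C(r)\leq\langle\sigma_0\rangle_{-n,n}\langle\sigma_r\rangle_{r-n,r+n}$. The two factors are independent, so
\begin{equation}\label{Cup}
\me C(r)\leq(\me M_{[r/2]})^2.
\end{equation}

For the converse, cut the sequence $\ldots,-\log h_k,\log J_k,-\log h_{k+1},\ldots$ into blocks of $2r$ terms, block $j$ starting with $-\log h_{jr}$. Call a block {\it good} if its sum exceeds $\varepsilon a(r)$ and all its partial sums are at most $da(r)$ in modulus. The even partial sums form a copy of $(S_k)$, and so do the odd ones up to the first term. By \eqref{attr} and the invariance principle, we can choose $\varepsilon,d,c>0$ so that a block is good with probability at least $c$ for all large $r$.

Take an integer $L$ with $(L-1)\varepsilon\geq4d+1$, and now put $n:=Lr$. Suppose that the blocks $-L,\ldots,L$ are all good. Then a sum of consecutive terms that starts in block $j_1$ and ends in block $j_2$ is at least $((j_2-j_1)\varepsilon-2d)a(r)$. Hence
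$$\Delta\leq2e^{(2d-(L-1)\varepsilon)a(r)},\qquad\Xi\leq4n^2e^{2da(r)}.$$
So the event $E:=\{\Delta\Xi\leq8n^2e^{-a(r)}\}$ has probability at least $c^{2L+1}$. This event is increasing. By Lemma \ref{boundary} and the inequalities of Griffiths and Harris,
\begin{align}
\me C(r)&\geq\me\big[\langle\sigma_0\rangle_{-n,n}\langle\sigma_r\rangle_{-n,n};E\big]-12rne^{-a(r)/2}\notag\\
&\geq c^{2L+1}(\me M_{2Lr})^2-12Lr^2e^{-a(r)/2},\label{Clow}
\end{align}
where we used that $[-n,n]$ is contained in both $[-2n,2n]$ and $[r-2n,r+2n]$. The last term decays faster than any power of $r$. Now \eqref{Mn}, \eqref{Cup} and \eqref{Clow} give $\me C(r)=r^{-2\theta/\alpha+o(1)}$.
\end{proof}

\section{Proofs of Propositions \ref{onesided} and \ref{symmetric} and Theorem \ref{offcrit}}

\begin{proof}[Proof of Proposition \ref{onesided}]
Here $\alpha_+=1$ and $\alpha_-=\alpha-1$. So $\psi(t)=1+t/(\alpha-1)$ and
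$$\Phi(p)=\Gamma(1-p)\Big(\frac1p-\frac2{\alpha-1}-\frac{1-p}{(\alpha-1)^2}\Big).$$
Therefore $\theta^2-(2\alpha-1)\theta+(\alpha-1)^2=0$. The larger root of this equation exceeds $1$, so $\theta$ is the smaller one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{symmetric}]
Here $\alpha_\pm=\alpha/2$. We use two formulae for the modified Bessel function $K_b$, namely 3.383.8 and 6.576.4 in \cite{GR}:
\begin{align*}
\int_0^\infty e^{-s}\big(s(s+t)\big)^{b-1}\dd s&=\frac{\Gamma(b)}{\sqrt\pi}\,t^{b-1/2}e^{t/2}K_{b-1/2}(t/2),&&b>0,\\
\int_0^\infty t^\phi K_b(t)K_c(t)\dd t&=\frac{2^{\phi-2}}{\Gamma(1+\phi)}\prod_{\pm,\pm}\Gamma\Big(\frac{1+\phi\pm b\pm c}2\Big),&&1+\phi>|b|+|c|.
\end{align*}
By \eqref{ode} and an integration by parts,
$$\psi_0-\psi_1=\frac t{\Gamma(\alpha)}\int_0^\infty e^{-s}\big(s(s+t)\big)^{\alpha/2-1}\dd s,\qquad\psi_0+\psi_1=\frac2{\alpha\Gamma(\alpha)}\int_0^\infty e^{-s}\big(s(s+t)\big)^{\alpha/2}\dd s.$$
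By the first formula, $e^{-t/2}\psi(t)$ is therefore a positive constant multiple of
$$t^{(\alpha+1)/2}\big(K_{(\alpha+1)/2}(t/2)+K_{(\alpha-1)/2}(t/2)\big).$$
Let $p<0$ and $\phi=\alpha-p$. Expand the square, and use the second formula and $\Gamma(z+1)=z\Gamma(z)$. This shows that $\int_0^\infty e^{-t}\psi(t)^2t^{-1-p}\dd t$ is a positive constant multiple of $4^\phi/\Gamma(\phi)$ times the left-hand side of \eqref{gamma}.

The function
$$\frac1p+\int_0^1\big(1-e^{-t}\psi(t)^2\big)\frac{\dd t}{t^{1+p}}-\int_1^\infty e^{-t}\psi(t)^2\frac{\dd t}{t^{1+p}}$$
is meromorphic in ${\rm Re}\,p<\alpha\wedge1$. For $p<0$ it equals minus the integral just computed, and for $p>0$ it equals $\Phi(p)$. By analytic continuation, for $0<p<\alpha\wedge 1$ the equation $\Phi(p)=0$ is equivalent to \eqref{gamma} with $\phi=\alpha-p$. Uniqueness follows from Lemma \ref{root}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{offcrit}]
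Put $n:=[\delta^{-\alpha/(\alpha-1)}]$, so that $\delta\leq\delta_n$. By the Griffiths inequalities and Lemma \ref{upper},
$$\me M(\delta)\leq\me M_n(\delta_n)\leq\delta^{\theta/(\alpha-1)+o(1)},\qquad\delta\to0+.$$
For the converse, apply Lemma \ref{lower} with $p\in(1,\alpha)$. Since $\sum_{k\geq1}e^{-\delta k}\leq1/\delta$, condition \eqref{ycond} holds for all $n$ with
$$y:=2\log(1/\delta)+2\sup_{k\in\mn}(2Kk^{1/p}-\delta k)=O(\delta^{-1/(p-1)}).$$
Letting $n\to\infty$, we obtain $\me M(\delta)\geq c\,\delta^{\theta'/(p-1)}$ for some $c>0$ and all small $\delta$. It remains to let $\theta'\downarrow\theta$ and $p\uparrow\alpha$.
\end{proof}

\end{document}
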